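\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\def\Id{\mathbf{Id}}
\def\id{\mathbf{id}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\dv{\operatorname{div}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Griffith evolutions as small strain limit]{Griffith evolutions as small strain limit of crack growth in compressible and incompressible finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quasistatic crack growth in frame indifferent finite elasticity converges, in the small strain limit, to quasistatic crack growth in linearized elasticity. The result holds in every space dimension, for simple materials, and for arbitrary crack paths. The stored energy needs neither convexity nor polynomial growth. It may blow up under total compression, and the material may be exactly incompressible. Along one subsequence, the strains, the energies and the surface measures of the cracks converge at every time. We also show that the error made by linearizing the minimal energy vanishes uniformly over all preexisting cracks of bounded area. The evolutionary result in \cite{FSS} requires dimension two, a second gradient regularization, and a stored energy of quadratic growth.
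\end{abstract}

\maketitle

\section{Introduction}

Predictions about brittle fracture are usually made within linearized elasticity, although the stored energy of a solid is frame indifferent and therefore not quadratic. For a body without cracks this practice has a rigorous basis. {\sc Dal Maso, Negri, and Percivale} \cite{DNP} derived linear elasticity from finite elasticity by $\Gamma$-convergence, and their theorem has since been proved under weaker coercivity \cite{ADD} and for incompressible materials \cite{JS,MP}. These works rest on the rigidity estimate \cite{FJM}, whose constant depends on the domain. When the body breaks, the domain becomes an unknown. It changes in time, and it may contain thin ligaments about which large parts of the material rotate at almost no cost.

We study this problem in the model of {\sc Francfort and Marigo} \cite{FM}. There the crack grows irreversibly, the state at each time minimizes the sum of elastic energy and new crack area, and the total energy changes by the work of the loads. Such evolutions were constructed in \cite{FL} for antiplane shear, in \cite{DFT,DL} for finite elasticity, and in \cite{FrSo} for planar linearized elasticity. The question is whether the evolutions driven by
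\[
\eps^{-2}\int W(\nabla y)\,dx+\Hd(\Gamma)
\]
approach those driven by the linear Griffith energy as $\eps\to0$. After rescaling, this is the limit of a body of size $\eps^{-2}$ made of a fixed material.

In the plane, a positive answer was given in \cite{NZ,NT} for prescribed or restricted crack paths. For arbitrary cracks, {\sc Friedrich} solved the static problem in dimension two \cite{Fr17}, and then in all dimensions for nonsimple materials \cite{Fr20}, whose energy contains the second gradient of the deformation. The work closest to ours is the evolutionary counterpart of \cite{Fr20}, due to {\sc Friedrich, Steinke, and Stinson} \cite{FSS}. Its authors point out three restrictions. The second gradient is needed to find rotations about which to linearize. The body must be planar, since their jump transfer lemma relies on a two-dimensional Korn inequality. Finally, interpenetration is not excluded, and in particular $W(F)$ may not blow up as $\det F\to0$.

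The goal of this paper is to prove the convergence of evolutions for simple materials in all dimensions and for physical stored energies (Theorem \ref{th:main}). We remove the first two restrictions and allow the constraints $\det\nabla y>0$ and $\det \nabla y=1$. Thus the theorem applies, for instance, to three-dimensional neo-Hookean and Mooney--Rivlin solids. For incompressible brittle materials we know of no earlier linearization result, even in statics. Time-continuous evolutions and incremental schemes are treated together, with no relation between $\eps$ and the time step. We also prove that the linearization of the minimal energy is uniform with respect to a preexisting crack (Theorem \ref{th:uniform}). We do not impose global injectivity, which does not linearize to the contact condition in general \cite{ADF}, and the loading is through boundary displacements only.

The proof has three parts. First, we define the limit of a sequence of cracks geometrically, as the largest surface along which they separate the body at small scales. This is a variant of the $\sigma$-convergence of \cite{DFT,GP}, and it reduces the jump transfer of \cite{FL} to a statement about finite partitions.

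Second, we show that limiting displacements jump only on this surface. For this we need a piecewise rigidity estimate in which the added cuts have small area. Related estimates were published for the plane \cite{FrSc,Fr18}, for small jump sets in the linear setting \cite{CCS}, and under curvature bounds \cite{FKZ}. We give a full proof of the version that we use. We trim the body to pieces that satisfy a trace inequality, in the spirit of \cite{FMP}. On these pieces, the qualitative rigidity theorem of \cite{CGP} becomes quantitative through a good-$\lambda$ argument as in \cite{CP}. The evolution itself is never modified, so no conflict with irreversibility arises.

Third, competitors have to satisfy the determinant constraint exactly while jumping on a given rough crack. We approximate each displacement by one that selects, on a finite partition, among finitely many smooth vector fields, which are solenoidal in the incompressible case. We then move the partition onto the rough crack and replace the fields by their flows. Flows were used for uncracked incompressible bodies in \cite{JS,MP}.

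Section \ref{sec:main} contains the models and the main results. Section \ref{sec:pre} lists the known results that we use, and the proofs are given in Section \ref{sec:proofs}.

\section{The model and main results}\label{sec:main}

Let $d\ge2$. We write $|E|$ for the Lebesgue measure of a set, $\partial^*E$ for its essential boundary in $\R^d$, and $E^1$ for its points of density one. \emph{Rectifiable} means Borel and countably $\Hd$-rectifiable. Inclusions between rectifiable sets are understood up to $\Hd$-null sets, and those between sets of finite perimeter up to Lebesgue null sets. For the spaces $GSBV^p$ and $GSBD^2$ we refer to \cite{AFP,DFT,DM}. Their elements have jump sets of finite measure, and $\nabla y\in L^p$ and $e(u)\in L^2$, respectively.

Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains such that $G:=\Omega'\setminus\overline\Omega$ is a nonempty Lipschitz set. Boundary data are imposed on $G$. A \emph{crack} is a rectifiable subset of $\Omega'\cap\overline\Omega$ of finite $\Hd$-measure. The toughness is normalized to one.

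\subsection{Crack growth in finite elasticity}

\emph{Stored energy:} Let $W:\R^{d\times d}\to[0,+\infty]$ and $\mathcal D:=\{W<+\infty\}$. We consider two cases.
\begin{itemize}
\item \emph{Compressible:} $\mathcal D$ is $\R^{d\times d}$ or $GL^+(d)$. We set $\mathbb G:=GL^+(d)$ and $\fg:=\R^{d\times d}$.
\item \emph{Incompressible:} $\mathcal D=SL(d)$. We set $\mathbb G:=SL(d)$ and $\fg:=\{A:\operatorname{tr}A=0\}$.
\end{itemize}
The Kirchhoff stress $\tau(F)\in\fg$ is defined by $\tau(F):A=\frac{d}{ds}W(e^{sA}F)|_{s=0}$ for $A\in\fg$. We assume that, for some $p\in(1,2]$ and $c,C>0$,
\begin{align}\label{eq:W}
{\rm(i)}&\ \ W\text{ is $C^1$ on the manifold $\mathcal D$, and $C^2$ near $SO(d)$},\notag\\
{\rm(ii)}&\ \ W(\Id)=0\text{ and }W(RF)=W(F)\text{ for all }R\in SO(d),\notag\\
{\rm(iii)}&\ \ W(F)\ge c\min\{\dist^2(F,SO(d)),\dist^p(F,SO(d))\},\notag\\
{\rm(iv)}&\ \ |\tau(F)|\le C(1+W(F))\text{ for all }F\in\mathcal D.
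\end{align}
Condition (iv) is the usual stress control for energies without polynomial growth \cite{Ball,FrMi,DL}. Examples are $|F|^2-d-2\log\det F$ on $GL^+(d)$ and $|F|^2-d$ on $SL(d)$.

Let $Q(A)=\mathbb CA:A$ be the Hessian of $A\mapsto W(e^A)$ at $0\in\fg$. It depends only on the symmetric part of $A$, and it is positive definite on the symmetric matrices in $\fg$. For $R\in SO(d)$ and $A\to0$ in $\fg$ we have
\begin{equation}\label{eq:taylor}
W(Re^A)=\tfrac12Q(A)+o(|A|^2),\qquad \tau(Re^A)=R\big(\mathbb CA+o(|A|)\big)R^T .
\end{equation}
Together with \eqref{eq:W}(iii),(iv), this gives
\begin{equation}\label{eq:tau}
|\tau|\le C\big(W+\sqrt W\big)\quad\text{on }\mathcal D.
\end{equation}

\emph{Boundary data:} For $t\in[0,T]$ let $\psi_\eps(t)=\id+\eps h_\eps(t)$, where
\[
h_\eps\to h\ \text{ in }C^1\big([0,T];C^1_b(\R^d;\R^d)\big),\qquad \nabla\psi_\eps\in\mathbb G .
\]
In the compressible case one can take $h_\eps=h$. In the incompressible case one can take for $\psi_\eps(t)$ the flow at time $\eps$ of a smooth, compactly supported, solenoidal field $h(t)$. We only consider $\eps$ so small that each $\psi_\eps(t)$ is a diffeomorphism of $\R^d$. The velocity $X_\eps(t):=\dot h_\eps(t)\circ\psi_\eps(t)^{-1}$ satisfies $\nabla X_\eps\in\fg$. Moreover, $\nabla X_\eps$ is uniformly bounded and converges locally uniformly to $\nabla\dot h$.

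\emph{Evolutions:} The admissible deformations, the energies and the power are
\begin{gather*}
\cS_\eps(t):=\{y\in GSBV^p(\Omega';\R^d):\ y=\psi_\eps(t)\text{ on }G\},\\
\cW_\eps(y):=\frac1{\eps^2}\int_{\Omega'}W(\nabla y)\,dx,\qquad \cE_\eps(y,\Gamma):=\cW_\eps(y)+\Hd(\Gamma),\\
\cP_\eps(t,y):=\frac1\eps\int_{\Omega'}\tau(\nabla y(x)):\nabla X_\eps(t,y(x))\,dx .
\end{gather*}
This form of the power is taken from \cite{FrMi,DL}. We fix an initial crack $\Gamma_0$, which may be empty.

\begin{definition}[Nonlinear evolution]\label{def:nl}
Let $\delta\ge0$. A \emph{$\delta$-evolution} for $\cE_\eps$ consists of deformations $y(t)\in\cS_\eps(t)$ and cracks $\Gamma(t)\supset J_{y(t)}$, $t\in[0,T]$, with the following properties.
\begin{itemize}
\item[(a)] (Initial condition) $\cE_\eps(y(0),\Gamma(0))\le\cE_\eps(z,\Gamma_0\cup J_z)+\delta$ for all $z\in\cS_\eps(0)$.
\item[(b)] (Irreversibility) $\Gamma_0\subset\Gamma(s)\subset\Gamma(t)$ for $s\le t$.
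\item[(c)] (Stability) $\cW_\eps(y(t))\le\cW_\eps(z)+\Hd(J_z\setminus\Gamma(t))+\delta$ for all $t$ and $z\in\cS_\eps(t)$.
\item[(d)] (Energy inequality) The map $s\mapsto\cP_\eps(s,y(s))$ is integrable, and for all $t$
\[
\cE_\eps(y(t),\Gamma(t))\le\cE_\eps(y(0),\Gamma(0))+\int_0^t\cP_\eps(s,y(s))\,ds+\delta .
\]
\end{itemize}
\end{definition}

The case $\delta=0$ includes the evolutions of \cite{DFT} without applied forces. Indeed, under the polynomial growth assumed there, one may test the equilibrium equation with $\dot h_\eps-X_\eps\circ y$. This gives the usual expression $\cP_\eps=\eps^{-1}\int DW(\nabla y):\nabla\dot h_\eps$. Without quasiconvexity, exact evolutions cannot be expected to exist, but the incremental scheme always yields $\delta$-evolutions.

\begin{proposition}[Incremental scheme]\label{prop:inc}
Let $0=t_0<\dots<t_m=T$ have maximal step $\Delta$, and let $\rho_k>0$ with $\rho:=\sum_k\rho_k\le1$. Set $\Gamma^{-1}:=\Gamma_0$. For $k=0,\dots,m$ let $y^k$ minimize
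\[
y\mapsto\cW_\eps(y)+\Hd(J_y\setminus\Gamma^{k-1})
\]
in $\cS_\eps(t_k)$ up to the error $\rho_k$, and set $\Gamma^k:=\Gamma^{k-1}\cup J_{y^k}$. Let $k$ be the largest index with $t_k\le t$, and put
\[
y(t):=\psi_\eps(t)\circ\psi_\eps(t_k)^{-1}\circ y^k,\qquad\Gamma(t):=\Gamma^k.
\]
This is a $C(\Delta+\rho)$-evolution for $\cE_\eps$, with $C$ independent of $\eps$, $\Delta$ and $\rho$.
\end{proposition}

\subsection{Crack growth in linearized elasticity}

The corresponding linear objects are
\begin{gather*}
\cS(t):=\{u\in GSBD^2(\Omega'):\ u=h(t)\text{ on }G,\ e(u)\in\fg\text{ a.e.}\},\\
\cW(u):=\int_{\Omega'}\tfrac12Q(e(u)),\qquad\cE(u,\Gamma):=\cW(u)+\Hd(\Gamma),\qquad\cP(t,u):=\int_{\Omega'}\mathbb Ce(u):e(\dot h(t)).
\end{gather*}

\begin{definition}[Griffith evolution]
A \emph{Griffith evolution} consists of $u(t)\in\cS(t)$ and cracks $\Gamma(t)\supset J_{u(t)}$ that satisfy Definition \ref{def:nl} with $\cS,\cW,\cE,\cP$ in place of $\cS_\eps,\cW_\eps,\cE_\eps,\cP_\eps$, with $\delta=0$, and with equality in {\rm(d)}.
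\end{definition}

A crack $\Gamma$ may detach fragments, whose position is not determined by the energy. Consider the sets $E\subset\Omega$ of finite perimeter with $\partial^*E\cap\Omega'\subset\Gamma$. This class is closed under countable unions, so it has a largest element. We call the complement of this element in $\Omega'$ the \emph{attached part} and denote it by $\Omega_\Gamma$.

\subsection{Passage from the nonlinear to the linearized evolution}

\begin{theorem}[Linearization of crack growth]\label{th:main}
Assume \eqref{eq:W}. Let $\eps_n\to0$ and $\delta_n\to0$, and let $(y_n,\Gamma_n)$ be a $\delta_n$-evolution for $\cE_{\eps_n}$. Then there exist a subsequence and a Griffith evolution $(u,\Gamma)$ such that, for every $t\in[0,T]$,
\begin{align*}
{\rm(i)}&\ \ \eps_n^{-1}(y_n(t)-\id)\to u(t)\ \text{ in measure on }\Omega_{\Gamma(t)},\ \text{ and }u(t)=0\text{ on }\Omega'\setminus\Omega_{\Gamma(t)},\\
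{\rm(ii)}&\ \ \eps_n^{-1}\Big(\sqrt{\nabla y_n(t)^T\nabla y_n(t)}-\Id\Big)\to e(u(t))\ \text{ strongly in }L^p(\Omega'),\\
{\rm(iii)}&\ \ \cW_{\eps_n}(y_n(t))\to\cW(u(t))\ \text{ and }\ \cP_{\eps_n}(t,y_n(t))\to\cP(t,u(t)),\\
{\rm(iv)}&\ \ \int_{\Gamma_n(t)}\varphi\,d\Hd\to\int_{\Gamma(t)}\varphi\,d\Hd\ \text{ for all }\varphi\in C_b(\Omega').
\end{align*}
\end{theorem}

By Proposition \ref{prop:inc}, the theorem applies to the incremental scheme whenever $\eps$, $\Delta$ and $\rho$ tend to zero, at arbitrary relative rates. No existence result for the limit problem is used. In particular, the existence of Griffith evolutions for incompressible linear elasticity is a consequence.

Our second result concerns one loading step from an arbitrary cracked state. For fixed $t$ and a crack $K$ let
\begin{align*}
m_\eps(K)&:=\inf\big\{\cW_\eps(y)+\Hd(J_y\setminus K):\ y\in\cS_\eps(t)\big\},\\
m(K)&:=\inf\big\{\cW(u)+\Hd(J_u\setminus K):\ u\in\cS(t)\big\}.
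\end{align*}

\begin{theorem}[Uniform linearization]\label{th:uniform}
Assume \eqref{eq:W}{\rm(i)--(iii)}. For every $\Lambda>0$,
\[
\lim_{\eps\to0}\ \sup\big\{|m_\eps(K)-m(K)|:\ K\text{ a crack with }\Hd(K)\le\Lambda\big\}=0 .
\]
\end{theorem}

For $K=\emptyset$ this is the convergence of minima proved in \cite{Fr20}, now without the second gradient and with the determinant constraints included.

\section{Preliminaries}\label{sec:pre}

\subsection{$GSBV^q$ functions}

We use standard facts on sets of finite perimeter, Caccioppoli partitions, and densities of measures \cite{AFP}. In particular, if $\varphi\in GSBV^q(V)$ and $E\subset V$ is a Borel set, then
\begin{equation}\label{eq:coarea}
\int_\R\Hd\big((\partial^*\{\varphi>s\}\cap E)\setminus J_\varphi\big)\,ds=\int_E|\nabla\varphi|\,dx .
\end{equation}
The trace theorem in $BV(G)$ gives
\begin{equation}\label{eq:trace}
\Hd(\partial^*F)\le C\big(\Hd(\partial^*F\cap G)+|F|\big)\qquad\text{for }F\subset G.
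\end{equation}

\begin{theorem}[Compactness, {\cite[Theorem 4.36]{AFP}}]\label{th:amb}
Let $V$ be bounded and open, and let $q>1$. Let $v_n\in GSBV^q(V;\R^m)$ be such that $\|v_n\|_{L^1}+\|\nabla v_n\|_{L^q}+\Hd(J_{v_n})$ is bounded. Then a subsequence converges in measure to some $v\in GSBV^q(V;\R^m)$, with $\nabla v_n\rightharpoonup\nabla v$ in $L^q$ and $\Hd(J_v)\le\liminf_n\Hd(J_{v_n})$.
\end{theorem}

\begin{theorem}[Rigid limits]\label{th:cgp}
Let $V$ be a ball, and let $v_n\to v$ be as in Theorem \ref{th:amb}, with $m=d$ and $(v_n)_n$ bounded in $L^\infty$. Let $\mathcal M$ be $\R^{d\times d}_{\rm skew}$, or $\lambda^{-1}(SO(d)-\Id)$ for some $\lambda>0$. If $\dist(\nabla v_n,\mathcal M)\to0$ in measure, then $\nabla v_n\to\nabla v$ in $L^1$. Moreover, $v$ is affine, with gradient in $\mathcal M$, on each component of a Caccioppoli partition of $V$.
\end{theorem}

\begin{proof}
Let $1<q'<q$, and let $(\nu_x)_x$ be a Young measure generated by a subsequence of $(\nabla v_n)_n$. By the lower semicontinuity theorem for quasiconvex integrands in $SBV$ \cite[Theorem 5.29]{AFP} and by \cite{KP}, almost every $\nu_x$ is a homogeneous $W^{1,q'}$-gradient Young measure with barycenter $\nabla v(x)$; see also \cite{Kr}. It is supported in $\mathcal M$. Hence it is a Dirac mass, by Korn's inequality or by the $L^{q'}$ version of \cite{FJM}, see \cite[Section 2.4]{CS}. This gives the strong convergence and $\nabla v\in\mathcal M$ a.e. The last assertion is \cite[Theorems 1.1 and A.1]{CGP}.
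\end{proof}

\subsection{$GSBD^2$ functions}

The space $GSBD^2$ is a vector space, and it is stable under multiplication by indicator functions of sets of finite perimeter. Its elements have finite one-sided traces at $\Hd$-a.e.\ point of a rectifiable set \cite{DM}.

\begin{theorem}[Compactness, \cite{CC}]\label{th:cc}
Let $V$ be bounded and open, and let $v_n\in GSBD^2(V)$ be such that $\|e(v_n)\|_{L^2}+\Hd(J_{v_n})$ is bounded. Along a subsequence, $E:=\{|v_n|\to\infty\}$ has finite perimeter in $V$, and there is $v\in GSBD^2(V)$ with $v_n\to v$ a.e.\ in $V\setminus E$, $e(v_n)\rightharpoonup e(v)$ in $L^2(V\setminus E)$, and
\[
\Hd\big(J_v\cup(\partial^*E\cap V)\big)\le\liminf_n\Hd(J_{v_n}).
\]
\end{theorem}

\begin{theorem}[Approximation, {\cite[Theorem 5.1]{CCS}}]\label{th:ccs}
Let $v\in GSBD^2(\Omega)$ and $\sigma>0$. There exist a closed set $M$, which is a finite union of disjoint $C^1$ hypersurfaces with $C^1$ boundary $\partial M$, a finite union $Z_0$ of closed cubes, and a set $\omega\subset\Omega$ of finite perimeter, such that
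\[
\Hd(J_v\triangle M)+\Hd(\partial Z_0)+\Hd(\partial^*\omega)\le\sigma,
\]
and there is $w\in H^1(\Omega\setminus(M\cup Z_0);\R^d)$ with $w=v$ on $\Omega\setminus(Z_0\cup\omega)$.
\end{theorem}

\subsection{The divergence equation}

\begin{theorem}[Bogovski\u{\i} operator, {\cite[Section III.3]{Ga}}]\label{th:bog}
Let $D$ be a bounded Lipschitz domain, and let $\varrho\in C_c^\infty(D)$ with $\int\varrho=1$. There is a bounded linear map $\mathcal B:L^2(D)\to H^1_0(D;\R^d)$ with $\dv\mathcal Bf=f-\varrho\int_Df$, which maps $C_c^\infty(D)$ into $C^\infty_c(D;\R^d)$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Limits of cracks}

In this subsection $V$ is a bounded open set, and $K_n\subset V$ are rectifiable sets with $\sup_n\Hd(K_n)<\infty$. For a ball $B_r(x)\subset V$ and a unit vector $\nu$ let $B_r^\pm:=\{z\in B_r(x):\pm(z-x)\cdot\nu>0\}$. We define
\[
c_n(x,\nu,r):=\inf_E\Big\{r^{1-d}\,\Hd\big((\partial^*E\cap B_r(x))\setminus K_n\big)+r^{-d}|E\triangle B_r^+|\Big\},
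\]
where $E$ ranges over the subsets of $B_r(x)$ of finite perimeter.

\begin{definition}[Convergence of cracks]
A rectifiable set $S\subset V$ with normal $\nu_S$ is \emph{cut} by $(K_n)_n$ if
\[
\lim_{r\to0}\limsup_{n\to\infty}c_n(x,\nu_S(x),r)=0\qquad\text{for $\Hd$-a.e.\ }x\in S.
\]
We write $K_n\to K$ if $K$ is cut by $(K_n)_n$ and contains every set that is cut by a subsequence.
\end{definition}

\begin{lemma}[Properties]\label{lem:cut}
\
\begin{itemize}
\item[(a)] Countable unions of cut sets are cut. A set contained in every $K_n$ is cut.
\item[(b)] If $S$ is cut, then $\Hd(S\cap O)\le\liminf_n\Hd(K_n\cap O)$ for all open $O\subset V$.
\item[(c)] If $t\mapsto K_n(t)$ is nondecreasing on $[0,T]$ and $\sup_n\Hd(K_n(T))<\infty$, then there are a subsequence and a nondecreasing map $t\mapsto K(t)$ with $K_n(t)\to K(t)$ for every $t$.
\item[(d)] If $v_n\to v$ as in Theorem \ref{th:amb}, with $(v_n)_n$ bounded in $L^\infty$ and $J_{v_n}\subset K_n$, then $J_v$ is cut by a subsequence of $(K_n)_n$.
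\end{itemize}
\end{lemma}

By (b), a limit of cracks in $V=\Omega'$ is again a crack.

\begin{proof}
(a) The normals of two rectifiable sets agree up to sign a.e.\ on their intersection. This gives the first claim. Now let $S\subset K_n$ for all $n$. Almost every $x\in S$ is a density point of $S\cap M$ in some $C^1$ hypersurface $M$, and we take for $E$ the part of $B_r(x)$ on one side of $M$.

(b) Pass to a subsequence that realizes the lower limit and along which the restrictions of $\Hd$ to $K_n$ converge weakly$^*$ to a measure $\mu$. Let $\omega_{d-1}$ be the volume of the unit ball of $\R^{d-1}$. By lower semicontinuity of the perimeter, a set with $|E\triangle B_r^+|=o(r^d)$ has perimeter at least $(1-o(1))\omega_{d-1}r^{d-1}$ in $B_r(x)$. Thus $\mu$ has lower $(d-1)$-density at least one at a.e.\ point of $S$. The claim follows from \cite[Theorem 2.56]{AFP}.

(c) We first treat a single sequence. For an infinite index set $I$, let $\lambda(I)$ be the supremum of $\Hd(S)$ over all $S$ that are cut along some infinite subset of $I$. It is finite by (b). Choose $\mathbb N=I_0\supset I_1\supset\cdots$ and sets $S_k$, cut along $I_k$, with $\Hd(S_k)\ge\lambda(I_{k-1})-1/k$. Then $K:=\bigcup_kS_k$ is cut by the diagonal sequence. If $S$ is cut by a subsequence of it, then so is $S\cup S_k$. Hence $\Hd(S\setminus S_k)\le1/k$ for all $k$, and $S\subset K$.

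By a diagonal argument we obtain $K_n(s)\to K(s)$ for all $s$ in a countable dense set $D\supset\{0,T\}$, and $K(\cdot)$ is nondecreasing. Outside a countable set of times $t$, the sets $\bigcup_{s\in D,s<t}K(s)$ and $\bigcap_{s\in D,s>t}K(s)$ coincide. The first one is cut by $(K_n(t))_n$, and the second contains every set cut by a subsequence. So $(K_n(t))_n$ converges. A further diagonal argument takes care of the remaining times.

(d) We may assume that $v_n$ is scalar and that $|\nabla v_n|\rightharpoonup f$ in $L^1(V)$. At a.e.\ $x\in J_v$ we have $\int_{B_r(x)}f=o(r^{d-1})$. Let $v^+>v^-$ be the traces at $x$. By \eqref{eq:coarea} there is $s_n$ in the middle third of $(v^-,v^+)$ such that $E=\{v_n>s_n\}\cap B_r(x)$ satisfies
\[
\Hd\big((\partial^*E\cap B_r(x))\setminus K_n\big)\le\frac3{v^+-v^-}\int_{B_r(x)}|\nabla v_n|,\qquad|E\triangle B_r^+|\le\frac3{v^+-v^-}\sum_\pm\int_{B_r^\pm}|v_n-v^\pm| .
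\]
Now let $n\to\infty$ and then $r\to0$.
\end{proof}

The next lemma is a version for partitions of the jump transfer in \cite{FL}.

\begin{lemma}[Transfer of interfaces]\label{lem:transfer}
Let $(P_i)_i$ be a finite Caccioppoli partition of $V$, let $S\subset V\cap\bigcup_i\partial^*P_i$ be cut by $(K_n)_n$, and let $\eta>0$. For large $n$ there are Caccioppoli partitions $(P_i^n)_i$ of $V$ and sets $N_n$ such that $\sum_i|P_i^n\triangle P_i|+\Hd(N_n)\le\eta$ and
\[
V\cap\partial^*P_i^n\cap\partial^*P_j^n\ \subset\ K_n\cup N_n\cup\big((\partial^*P_i\cap\partial^*P_j)\setminus S\big)\qquad\text{for }i\ne j.
\]
\end{lemma}

\begin{proof}
Let $\sigma>0$ be small. For a.e.\ $x\in S$ there are $i\neq j$ such that, for all small $r\le1$,
\begin{gather*}
|B_r^+\setminus P_i|+|B_r^-\setminus P_j|\le\sigma^2r^d,\qquad\limsup\nolimits_nc_n(x,\nu_S(x),r)<\sigma^2,\\
\Hd(S\cap B_r(x))\ge cr^{d-1},\qquad\Hd\big(S\cap\overline{B_r(x)}\setminus B_{(1-\sigma)r}(x)\big)\le C\sigma r^{d-1}.
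\end{gather*}
By the Vitali--Besicovitch theorem, finitely many disjoint closed balls of this kind, contained in $V$, cover $S$ up to a set of measure $\sigma$. Their radii satisfy $\sum r^{d-1}\le C\Hd(S)$.

Fix one of the balls and a large $n$, and choose $E_n$ with cost less than $\sigma^2$ in the definition of $c_n$. Assign $E_n$ to the index $i$, and its complement to $j$. This differs from the old partition on a subset of $B_r(x)$ of volume at most $2\sigma^2r^d$. By Fubini's theorem there is $r_n\in((1-\sigma)r,r)$ such that the traces of the two partitions on $\partial B_{r_n}(x)$ differ on a set of measure at most $2\sigma r^{d-1}$. We use the new partition in the balls $B_{r_n}(x)$ and the old one elsewhere.

Let $N_n$ consist of these sets on the spheres, the sets $(\partial^*E_n\cap B_r(x))\setminus K_n$, and the part of $S$ outside the balls $B_{r_n}(x)$. The inclusion then holds, and both errors are at most $C\sigma(1+\Hd(S))$.
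\end{proof}

\subsection{Piecewise rigidity}

A rigid motion is a map $a(x)=Rx+b$ with $R\in SO(d)$ and $b\in\R^d$. This subsection is devoted to the following tool.

\begin{proposition}[Piecewise rigidity]\label{prop:rig}
Let $U$ be a bounded Lipschitz domain, and let $\Lambda,\theta>0$. There is $C=C(U,p,\Lambda,\theta)$ with the following property. For every $y\in GSBV^p(U;\R^d)$ with $\Hd(J_y)\le\Lambda$ there are disjoint sets $P_1,\dots,P_N\subset U$ of finite perimeter, $N\le C$, and rigid motions $a_j$ such that
\begin{gather*}
\Big|U\setminus\bigcup\nolimits_jP_j\Big|+\sum\nolimits_j\Hd\big((\partial^*P_j\cap U)\setminus J_y\big)\le\theta,\\
\sum\nolimits_j\big(\|y-a_j\|_{L^1(P_j)}+\|\nabla y-\nabla a_j\|_{L^p(P_j)}\big)\le C\|\dist(\nabla y,SO(d))\|_{L^p(U)}.
\end{gather*}
\end{proposition}

Let $K\subset\R^d$ be rectifiable with finite measure. For sets of finite perimeter $F\subset P$ we put
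\begin{gather*}
\alpha(F):=\Hd(\partial^*F\setminus K),\qquad\beta(F):=2\Hd(K\cap F^1)+\Hd(K\cap\partial^*F),\\
\pi(F):=\alpha(F)+\beta(F),\qquad s(F,P):=\Hd\big((\partial^*F\cap P^1)\setminus K\big).
\end{gather*}
Thus $s(F,P)=s(P\setminus F,P)$ is the area needed to sever $F$ from $P$. Since $\beta(F)$ is the integral over $K$ of the sum of the two traces of $\chi_F$, we have
\begin{equation}\label{eq:add}
\beta(F)+\beta(P\setminus F)=\beta(P),\qquad\alpha(F)+\alpha(P\setminus F)=\alpha(P)+2s(F,P).
\end{equation}
Moreover, $\pi(F)\ge\Hd(\partial^*F)\ge c|F|^{(d-1)/d}$. We call $P$ \emph{$L$-connected} relative to $K$ if $|P|\ge1/L$, $\pi(P)\le L$, and
\begin{equation}\label{eq:conn}
\pi(F)\le L\,s(F,P)\qquad\text{for all $F\subset P$ of finite perimeter with }|F|\le|P|/2 .
\end{equation}

\begin{lemma}[Decomposition]\label{lem:dec}
Let $K\supset\partial U$, $\Hd(K)\le\Lambda$, and $\theta>0$. There are $L=L(U,\Lambda,\theta)$ and disjoint $L$-connected sets $P_j\subset U$ with $|U\setminus\bigcup_jP_j|+\sum_j\alpha(P_j)\le\theta$.
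\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1)$ with $\sigma(2\Lambda+|U|^2)\le\theta$. The sequences $(P_j)_{j\in\mathbb N}$ of disjoint subsets of $U$ with $\sum_j\|\chi_{P_j}\|_{BV(\R^d)}<\infty$ form a closed subset of $\ell^1(BV(\R^d))$. On this complete metric space consider
\[
\mathcal F:=\Big|U\setminus\bigcup\nolimits_jP_j\Big|+\sum\nolimits_j\big(\alpha(P_j)+\sigma\beta(P_j)+\sigma|P_j|^2\big).
\]
Traces on Lipschitz graphs are continuous in the $BV$ norm, so $\mathcal F$ is lower semicontinuous. Also $\mathcal F(U,\emptyset,\emptyset,\dots)\le\theta$. Let $0<\kappa\le\sigma/2$. By Ekeland's principle \cite{Ek} there is a sequence $(P_j)_j$ with $\mathcal F\le\theta$ which minimizes the sum of $\mathcal F$ and $\kappa$ times the distance from $(P_j)_j$.

Let $P$ be one of its non-null members, let $F\subset P$, and write $s=s(F,P)$. We first compare with the sequence in which $F$ is removed from $P$. By \eqref{eq:add},
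\[
\alpha(F)+\sigma\beta(F)\le2s+|F|+\kappa(|F|+\pi(F)),
\]
and therefore
\begin{equation}\label{eq:remove}
\sigma\pi(F)\le4s+4|F| .
\end{equation}
For $F=P$ this gives $\pi(P)\le4|U|/\sigma$ and, by the isoperimetric inequality, $|P|\ge v_0:=(c\sigma/4)^d$. In particular, only finitely many members are non-null.

Now let $|F|\le|P|/2$, and make $F$ a new member of the sequence. The sum of the squared volumes decreases by $2|F||P\setminus F|\ge v_0|F|$. Hence
\[
\sigma v_0|F|\le2s+2\kappa(|F|+\pi(F)).
\]
Insert \eqref{eq:remove} and choose $\kappa$ small in terms of $\sigma$. We get $|F|\le Cs$, and then \eqref{eq:remove} gives \eqref{eq:conn}.
\end{proof}

\begin{lemma}[Blow-up]\label{lem:blow}
Let $V$ be a ball and $q>1$. Let $P_n$ be sets of finite perimeter and $K_n$ rectifiable sets such that $K_n':=V\cap(\partial^*P_n\cup(K_n\cap P_n^1))$ has bounded measure. Let $y_n\in GSBV^q(V;\R^d)$ with $J_{y_n}\subset K_n$, and let $\lambda_n>0$. Assume that
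\[
A_n:=\lambda_n^{-1}(\nabla y_n-\Id)\chi_{P_n}\text{ is bounded in }L^q(V),\qquad\lambda_n^{-1}\dist(\nabla y_n,SO(d))\chi_{P_n}\to0\text{ in }L^1(V).
\]
Then, along a subsequence, $\chi_{P_n}\to\chi_P$ and $A_n\to A$ in $L^1(V)$, where $A$ takes countably many values. For each value $\bar A$ there are sets of finite perimeter $F_n\subset P_n\cap V$ which converge in measure to $P\cap\{A=\bar A\}$ and satisfy
\[
\Hd\big((\partial^*F_n\cap P_n^1\cap V)\setminus K_n\big)\to0 .
\]
\end{lemma}

\begin{proof}
The function $v_n:=\lambda_n^{-1}(y_n-\id)\chi_{P_n}$ has gradient $A_n$ and jump set in $K_n'$. We reduce each component modulo $2\pi$. By \eqref{eq:coarea}, averaged over the shifts, there are $b_n\in\R^d$ such that $\bar v_n:=(v_n-b_n)\bmod2\pi$, with values in $[0,2\pi)^d$, has a jump set of bounded measure. Its gradient is $A_n$. By Theorem \ref{th:amb} we may assume that $\bar v_n\to\bar v$ and $\chi_{P_n}\to\chi_P$ in $L^1(V)$, and that $\lambda_n\to\lambda\in[0,\infty]$.

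We have $\dist(A_n,\mathcal M)\to0$ in measure, where $\mathcal M=\lambda^{-1}(SO(d)-\Id)$ if $0<\lambda<\infty$, and $\mathcal M=\R^{d\times d}_{\rm skew}$ otherwise. (For $\lambda=\infty$ even $A_n\to0$.) By Theorem \ref{th:cgp}, $A_n\to A:=\nabla\bar v$ in $L^1$, and $\bar v$ equals affine maps $\ell_k$ with $\nabla\ell_k\in\mathcal M$ on the components of a Caccioppoli partition.

Let $w_n:=e^{i\bar v_n}=e^{i(v_n-b_n)}$, taken componentwise. Then $J_{w_n}\subset K_n'$ and $w_n\to w:=e^{i\bar v}$. By Lemma \ref{lem:cut}(d), $J_w$ is cut by a subsequence of $(K_n')_n$. The difference of two distinct elements of $\mathcal M$ has rank at least two. So if $\nabla\ell_k\ne\nabla\ell_l$, the set $\{\ell_k-\ell_l\in2\pi\mathbb Z^d\}$ is $\Hd$-null. Consequently $F:=\{A=\bar A\}$ satisfies $\partial^*F\cap V\subset J_w$.

Lemma \ref{lem:transfer} and a diagonal argument give sets $\tilde F_n\to F$ with $\Hd((\partial^*\tilde F_n\cap V)\setminus K_n')\to0$. We take $F_n:=\tilde F_n\cap P_n$.
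\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rig}]
Extend $y$ by $\id$ outside $U$, and apply Lemma \ref{lem:dec} to $K:=J_y\cup\partial U$. There are at most $L|U|$ pieces. It suffices to prove the estimate on a single $L$-connected set $P\subset U$, with a constant depending only on $L$, $p$ and $U$. Fix $q\in(1,p)$, and fix $r_0$ with $|B_{2r_0}|\le1/(2L)$. For $R\in SO(d)$ put
\[
f:=\dist(\nabla y,SO(d))\chi_P,\qquad g:=|\nabla y-R|\chi_P .
\]

\emph{Step 1: A local estimate.} We claim that there is $C_0=C_0(d,q,L)\ge1$, and for each $\eta>0$ some $\gamma=\gamma(d,q,L,\eta)>0$, such that
\begin{equation}\label{eq:local}
\fint_{2B}g^q\le\lambda^q,\quad\fint_{2B}f\le\gamma\lambda\qquad\Longrightarrow\qquad|\{g>C_0\lambda\}\cap B|\le\eta|B|
\end{equation}
for all $\lambda>0$ and all balls $B$ of radius at most $r_0$.

Suppose that this fails for some $\eta$, along a sequence of data with $\gamma_n\to0$. After rescaling and rotating, $B=B_1(0)$ and $R=\Id$. The inequality in \eqref{eq:conn} is scale invariant, and it holds for all $F\subset P_n\cap B_2$. Taking $F=P_n\cap B_2$ shows that the sets $K_n'$ of Lemma \ref{lem:blow} have measure at most $L\Hd(\partial B_2)$. So this lemma applies with $V=B_2$.

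Let $\bar A\ne0$ be such that $F:=\{A=\bar A\}$ has a density point $x\in B_1$, and note that $F\subset P$. Put $m_n(r):=|F_n\cap B_r(x)|$ and $m(r):=|F\cap B_r(x)|>0$. For a.e.\ $r\in(0,1)$, \eqref{eq:conn} for $F_n\cap B_r(x)$ gives
\[
c\,m_n(r)^{(d-1)/d}\le L\big(m_n'(r)+o(1)\big),
\]
with $o(1)$ independent of $r$. We integrate over intervals and let $n\to\infty$. This yields $c\,m^{(d-1)/d}\le Lm'$ a.e., and so $m(1)\ge c_1:=(c/(dL))^d$. Since $\int_{B_2}|A|^q\le|B_2|$, it follows that $|\bar A|\le(|B_2|/c_1)^{1/q}=:C_0-1$. Thus $|A|\le C_0-1$ a.e.\ in $B_1$. As $A_n\to A$ in measure, we get $|\{|A_n|>C_0\}\cap B_1|\to0$, a contradiction.

\emph{Step 2: A good-$\lambda$ inequality.} Let $\varphi^*$ denote the uncentered maximal function of $\varphi$. Define $\lambda_0$ by $\lambda_0^q|B_{r_0/5}|=\int g^q$, and let $\lambda>\lambda_0$. For a.e.\ $x$ with $g(x)>\lambda$ there is a largest ball centered at $x$ on which the average of $g^q$ is at least $\lambda^q$. Its radius is less than $r_0/5$. Choose disjoint balls $B^k$ among these such that the balls $5B^k$ cover $\{g>\lambda\}$ up to a null set.

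We have $\fint_{10B^k}g^q\le\lambda^q$. So either \eqref{eq:local} applies to $5B^k$, or $B^k\subset\{f^*>\gamma\lambda\}$. Hence
\[
|\{g>C_0\lambda\}|\le5^d\eta\,|\{(g^q)^*\ge\lambda^q\}|+5^d|\{f^*>\gamma\lambda\}| .
\]
Multiply by $p\lambda^{p-1}$, integrate over $(\lambda_0,\infty)$, and use the maximal theorem in $L^{p/q}$ and in $L^p$. We obtain
\[
C_0^{-p}\|g\|_{L^p}^p\le\lambda_0^p|U|+C\eta\|g\|_{L^p}^p+C\gamma^{-p}\|f\|_{L^p}^p .
\]
Since $g\in L^p$ and $C_0$ does not depend on $\eta$, the middle term can be absorbed. Interpolating $\|g\|_{L^q}$ between $L^1$ and $L^p$, we arrive at
\begin{equation}\label{eq:second}
\|\nabla y-R\|_{L^p(P)}\le C\big(\|f\|_{L^p}+\|\nabla y-R\|_{L^1(P)}\big)\qquad\text{for every }R\in SO(d).
\end{equation}

\emph{Step 3: The rotation.} We claim that $\min_R\|\nabla y-R\|_{L^p(P)}\le C\|f\|_{L^p}$. Otherwise there is a sequence of data for which the minimum $\lambda_n$ is positive, is attained at $\Id$, and satisfies $\|f_n\|_{L^p}=o(\lambda_n)$. Apply Lemma \ref{lem:blow} in a ball containing $\overline U$. For every value $\bar A$ we have $s(F_n,P_n)\to0$. By \eqref{eq:conn}, either $|F_n|\to0$ or $|P_n\setminus F_n|\to0$. Hence $A$ equals a single matrix $\bar A$ on the limit set $P$, and $|P|\ge1/L$.

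Since $\lambda_n^{-1}f_n\to0$ in $L^1$, there are rotations $R_n$ with $\lambda_n^{-1}(R_n-\Id)\to\bar A$. Then $\|\nabla y_n-R_n\|_{L^1(P_n)}=o(\lambda_n)$. By \eqref{eq:second} also $\|\nabla y_n-R_n\|_{L^p(P_n)}=o(\lambda_n)$, which contradicts the definition of $\lambda_n$.

\emph{Step 4: The translation.} Let $\varphi$ be a component of $y-Rx$ minus its median on $P$. For a.e.\ $t>0$, \eqref{eq:conn} applies to $F_t^\pm:=P\cap\{\pm\varphi>t\}$ and gives $|F_t^\pm|\le Cs(F_t^\pm,P)$. Integrating in $t$ and using \eqref{eq:coarea}, we find $\|\varphi\|_{L^1(P)}\le C\|\nabla y-R\|_{L^1(P)}$.
\end{proof}

\subsection{Compactness and lower bound}

From now on $\eps_n\to0$, $t\in[0,T]$ is fixed, and $\cW_n:=\cW_{\eps_n}$. For $y_n\in\cS_{\eps_n}(t)$ with bounded elastic energy we set
\[
u_n:=\eps_n^{-1}(y_n-\id),\qquad f_n:=\dist(\nabla y_n,SO(d)),\qquad O_n:=\{f_n\le\eps_n^{1/2}\}.
\]
By \eqref{eq:W}(iii) and H\"older's inequality, every measurable $E\subset\Omega'$ satisfies
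\begin{equation}\label{eq:fp}
\eps_n^{-p}\int_Ef_n^p\le C\Big(\eps_n^{-2}\int_EW(\nabla y_n)\Big)^{p/2}+C\eps_n^{-2}\int_EW(\nabla y_n).
\end{equation}
In particular $\|f_n\|_{L^p}\le C\eps_n$. On $O_n$ we use the polar decomposition $\nabla y_n=R_n\exp(\eps_nH_n)$, with $H_n\in\fg$ symmetric, and we put $H_n:=0$ elsewhere. By \eqref{eq:taylor},
\begin{equation}\label{eq:split}
\cW_n(y_n)=(1+o(1))\int_{\Omega'}\tfrac12Q(H_n)+\eps_n^{-2}\int_{\Omega'\setminus O_n}W(\nabla y_n).
\end{equation}
So $(H_n)_n$ is bounded in $L^2$.

\begin{proposition}[Compactness]\label{prop:comp}
Let $K_n\to K$ be cracks. Let $y_n\in\cS_{\eps_n}(t)$ with $J_{y_n}\subset K_n$ and $\sup_n\cW_n(y_n)<\infty$. Along a subsequence, there are a set of finite perimeter $E_\infty\subset\Omega$ and $u\in\cS(t)$, with $u=0$ on $E_\infty$, such that
\begin{align*}
{\rm(i)}&\ \ u_n\to u\text{ and }\nabla y_n\to\Id\text{ in measure on }\Omega'\setminus E_\infty,\\
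{\rm(ii)}&\ \ H_n\rightharpoonup e(u)\text{ in }L^2(\Omega'\setminus E_\infty),\ \text{ and }\ \liminf\nolimits_n\cW_n(y_n)\ge\cW(u),\\
{\rm(iii)}&\ \ J_u\cup(\partial^*E_\infty\cap\Omega')\subset K .
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: The limit.} For each $k\in\mathbb N$ apply Proposition \ref{prop:rig} in $\Omega'$ with $\theta=1/k$. We obtain pieces $P_j^{n,k}$ and affine maps $\ell_j^{n,k}:=\eps_n^{-1}(a_j^{n,k}-\id)$ with
\[
\|u_n-\ell^{n,k}_j\|_{L^1(P_j^{n,k})}+\|\nabla u_n-\nabla\ell_j^{n,k}\|_{L^p(P_j^{n,k})}\le C_k .
\]
After a diagonal extraction, the following holds for each $k$ as $n\to\infty$. The number of pieces is constant, each piece converges in measure, and each sequence $(\ell_j^{n,k})_n$ either is bounded or diverges in norm. In the second case $|\ell_j^{n,k}|\to\infty$ in measure, so $|u_n|\to\infty$ in measure on the limiting piece.

Let $D^{n,k}$ be the union of the pieces of the first kind, and let $D^k$ be its limit. By Theorem \ref{th:amb} we may assume that $u_n\chi_{D^{n,k}}\to u^k\in GSBV^p$ in measure, with weak convergence of the gradients. The quantities $\Hd(J_{u^k})$ and $\Hd(\partial^*D^k\cap\Omega')$ are at most $\sup_n\Hd(K_n)+1$.

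For each $k$ the limiting pieces cover $\Omega'$ up to volume $1/k$. Therefore $u_n$ converges in measure to a map $\bar u:\Omega'\to\R^d\cup\{\infty\}$. Let $E_\infty:=\{\bar u=\infty\}$, and let $u:=\bar u$ outside $E_\infty$ and $u:=0$ on $E_\infty$. Then $D^k\to\Omega'\setminus E_\infty$ and $u^k=u\chi_{D^k}\to u$ in measure. So $E_\infty$ has finite perimeter and (i) holds. On $G$ we have $\bar u=h(t)$.

\emph{Step 2: The strain.} We may assume $H_n\rightharpoonup H$ in $L^2(\Omega')$, with $H\in\fg$ a.e. Where $|\nabla u_n|\le\eps_n^{-1/3}$, we have $H_n=e(u_n)+O(\eps_n^{1/3})$. The rest of $D^{n,k}$ has vanishing measure, and both $H_n$ and $\nabla u_n\chi_{D^{n,k}}$ are equi-integrable. Hence $e(u^k)=H\chi_{D^k}$. Theorem \ref{th:cc}, applied to $(u^k)_k$, shows that $u\in GSBD^2(\Omega')$ and $e(u)=H\chi_{\Omega'\setminus E_\infty}$. Thus $u\in\cS(t)$, and (ii) follows from \eqref{eq:split}.

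\emph{Step 3: The jump set.} It suffices to show that $S:=J_u\cup(\partial^*E_\infty\cap\Omega')$ is cut by a subsequence of $(K_n)_n$. We may assume that the measures
\[
\mu_n(E):=\Hd(K_n\cap E)+\eps_n^{-p}\int_Ef_n^p
\]
converge weakly$^*$ to some $\mu$. At a.e.\ $x\in S$ the upper $(d-1)$-density of $\mu$ is finite, and $\bar u$ has one-sided approximate limits $\bar u^+\neq\bar u^-$ in $\R^d\cup\{\infty\}$. We may assume that $\bar u^-$ is finite.

Fix such a point and $\theta>0$. There is $\Lambda$ such that $\mu_n(B_r(x))\le\Lambda r^{d-1}$ for all small $r$ and $n\ge n(r)$. Apply Proposition \ref{prop:rig} in the unit ball to $r^{-1}y_n(x+r\,\cdot)$. This gives a bounded number of disjoint sets $P_j\subset B_r(x)$ and affine maps $\ell_j$, depending on $n$ and $r$, with
\begin{gather}
r^{-d}\Big|B_r(x)\setminus\bigcup\nolimits_jP_j\Big|+r^{1-d}\sum\nolimits_j\Hd\big((\partial^*P_j\cap B_r(x))\setminus K_n\big)\le\theta,\label{eq:b1}\\
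r^{-d}\sum\nolimits_j\|u_n-\ell_j\|_{L^1(P_j)}\le Cr^{1-1/p}.\label{eq:b2}
\end{gather}
We claim that
\begin{equation}\label{eq:side}
\lim_{r\to0}\limsup_{n\to\infty}\ \max_j\ r^{-d}\min\{|P_j\cap B_r^+|,|P_j\cap B_r^-|\}=0 .
\end{equation}
If not, we find $r_k\to0$ and $n_k\to\infty$ such that, after rescaling to the unit ball, the following holds. The functions $u_{n_k}$ converge in measure to $\bar u^\pm$ on $B_1^\pm$. Some piece $P^k$ has volume at least $c>0$ in each half ball. By \eqref{eq:b2}, $\|u_{n_k}-\ell^k\|_{L^1(P^k)}\to0$ for affine maps $\ell^k$.

Then $\ell^k-\bar u^-$ tends to zero uniformly on sets of volume at least $c/2$. Being affine, it tends to zero uniformly on $B_1$. This contradicts the behavior of $u_{n_k}$ on $P^k\cap B_1^+$, and proves \eqref{eq:side}.

Let $E$ be the union of the pieces with $|P_j\cap B_r^+|\ge|P_j\cap B_r^-|$. By \eqref{eq:b1} and \eqref{eq:side}, this set shows that $\limsup_{r\to0}\limsup_nc_n(x,\nu_S(x),r)\le\theta$. Since $\theta$ is arbitrary, $S$ is cut.
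\end{proof}

\subsection{Recovery sequences on a given crack}

\begin{lemma}[Density]\label{lem:dens}
Let $v\in GSBD^2(\Omega')$ with $v=0$ on $G$ and $e(v)\in\fg$ a.e., and let $\eta>0$. There exist a bounded open set $Z$, Lipschitz domains $D_0=\Omega$ and $D_1,\dots,D_N\subset\Omega$, and fields $\phi_0,\dots,\phi_N\in C_c^\infty(\R^d;\R^d)$ with $\nabla\phi_j\in\fg$ outside a compact subset of $Z$, such that
\[
\tilde v:=\sum\nolimits_j\phi_j\chi_{D_j\setminus Z},\qquad\Sigma:=(\Omega'\setminus Z)\cap\bigcup\nolimits_j(\partial D_j\cap\supp\phi_j)
\]
satisfy
\[
\|e(\tilde v)-e(v)\|_{L^2(\Omega')}+\Hd(\Sigma\setminus J_v)+\Hd(\partial Z)\le\eta .
\]
\end{lemma}

\begin{proof}
Fix a ball $B^0$ with $2B^0\subset\Omega$ and $\Hd(\partial(2B^0))+\|e(v)\|_{L^2(2B^0)}\le\eta/2$. Let $\sigma>0$. We write $o(1)$ for quantities that vanish as $\sigma\to0$.

\emph{Step 1: The exceptional set.} Apply Theorem \ref{th:ccs} to $v|_\Omega$. By smooth approximation of $\omega$ \cite[Theorem 3.42]{AFP}, there is a bounded smooth open set $\omega'$ with $\Hd(\partial\omega')\le2\sigma$ and $\|e(w)\|_{L^2(\omega\setminus(\omega'\cup Z_0))}\le\sigma$. The compact set
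\[
\partial Z_0\cup\partial\omega'\cup\partial M\cup(M\cap\partial\Omega)
\]
has measure at most $C\sigma$. We cover it by finitely many open balls with $\sum r_i^{d-1}\le C\sigma$. Let $Z_1$ be the union of $Z_0$, $\omega'$, $B^0$ and these balls, and let $Z$ be the same union with all balls doubled. Both sets are open, and $\overline{Z_1}\subset Z$. By the isoperimetric inequality, $|\omega|+|Z\setminus2B^0|=o(1)$. Hence
\begin{equation}\label{eq:d1}
\Hd(\partial Z)+\|e(v)\|_{L^2(Z\cap\Omega)}\le\eta/2+o(1),\qquad\|e(w)-e(v)\|_{L^2(\Omega\setminus Z_1)}=o(1).
\end{equation}

\emph{Step 2: The boundary values.} The trace of $w$ vanishes a.e.\ on
\[
Y:=(\Omega'\cap\partial\Omega)\setminus(J_v\cup\partial^*\omega\cup Z_1).
\]
Take $\zeta\in C_c^\infty(\R^d\setminus(M\cup Z_0))$ with $\zeta=1$ near $\partial\Omega\setminus Z_1$, and smooth functions $w_k\to\zeta w$ in $H^1(\Omega)$. By Egorov's theorem, a subsequence tends to zero uniformly on a compact set $Y_0\subset Y$ with $\Hd(Y\setminus Y_0)\le\sigma$.

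Choose $s_k\to0$ with $s_k>\max_{Y_0}|w_k|$, and subtract from each component of $w_k$ its truncation at $\pm s_k$. The result vanishes near $Y_0$. The truncations tend to zero in $H^1$, because the gradient of a Sobolev function vanishes a.e.\ on its zero set. So, after changing $w$ by at most $\sigma$ in $H^1$, we may assume that $w=0$ near $Y_0$. Property \eqref{eq:d1} is preserved.

\emph{Step 3: A partition of unity.} Each point of the compact set $\overline\Omega\setminus Z_1$ has an open neighborhood of one of four types:
\begin{itemize}
\item one on whose intersection with $\Omega$ we have $w=0$;
\item a ball in $\Omega\setminus(M\cup Z_0)$;
\item a cylinder in $\Omega\setminus Z_0$ that $M$ divides into two Lipschitz domains;
\item a cylinder disjoint from $M\cup Z_0\cup Y_0$ that $\partial\Omega$ divides into two Lipschitz domains.
\end{itemize}
Take a finite subcover and a subordinate partition of unity. The terms belonging to the balls add up to some $\phi_0\in H_0^1(\Omega)$, and we put $U_0:=D_0:=\Omega$. Enumerate as $D_1,\dots,D_N$ those halves of the cylinders that lie in $\Omega$, and let $U_j$ be the cylinder of $D_j$. We extend $w|_{D_j}$ to $H^1(U_j)$ and multiply it by the cut-off function of $U_j$. This gives $\phi_j\in H^1_0(U_j)$ with
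\begin{equation}\label{eq:d2}
w=\sum\nolimits_{j=0}^N\phi_j\chi_{D_j}\quad\text{in }\Omega\setminus Z_1,\qquad\partial D_j\cap U_j\subset M\cup(\partial\Omega\setminus Y_0).
\end{equation}
Suppose that the $\phi_j$ are replaced by elements of $C_c^\infty(U_j)$. Then
\[
\Sigma\setminus J_v\subset(M\setminus J_v)\cup\partial^*\omega\cup(Y\setminus Y_0),
\]
so $\Hd(\Sigma\setminus J_v)\le C\sigma$. In the compressible case it thus suffices to approximate each $\phi_j$ in $H^1_0(U_j)$ by smooth fields and to take $\sigma$ small.

\emph{Step 4: The incompressible case.} For $j\ge1$ choose a ball in each of the two halves of $U_j$. We add these balls to $Z_1$ and their doubles to $Z$, and take them so small that \eqref{eq:d1} is preserved. Apply Theorem \ref{th:bog} in each half, with $\varrho$ supported in the chosen ball. We get $z_j\in H^1_0(D_j)$ and $z_j'\in H_0^1(U_j\setminus\overline{D_j})$ such that $\dv(\phi_j-z_j-z_j')=0$ outside $Z_1$. Replace $\phi_j$ by $\phi_j-z_j-z_j'$ for $j\geq 1$, and $\phi_0$ by $\phi_0+\sum_jz_j$. Then \eqref{eq:d2} still holds, and now $\dv\phi_0=\dv w$ in $\Omega\setminus Z_1$.

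Let $\xi:\R^d\to[0,1]$ be smooth, with $\xi=0$ on $Z_1$ and $\xi=1$ outside a compact subset of $Z$. Let $\mathcal B_j$ be the operator of Theorem \ref{th:bog} on $U_j$, with $\varrho$ supported in $Z_1\cap U_j$. For $j=0$ we use a fixed $\varrho$ supported in $B^0$, so that the norm of $\mathcal B_0$ does not depend on $\sigma$. Choose $\phi_j^k\in C_c^\infty(U_j)$ with $\phi_j^k\to\phi_j$ in $H^1$. The fields
\[
\phi_j^k-\mathcal B_j(\xi\dv\phi_j^k)\in C_c^\infty(U_j;\R^d)
\]
are solenoidal outside a compact subset of $Z$. As $k\to\infty$, they converge in $H^1$ to $\phi_j$ if $j\ge1$, and to $\phi_0-\mathcal B_0(\xi\dv w)$ if $j=0$. Since $\operatorname{tr}e(v)=0$, \eqref{eq:d1} gives $\|\mathcal B_0(\xi\dv w)\|_{H^1}=o(1)$. We conclude by taking $\sigma$ small and then $k$ large.
\end{proof}

\begin{proposition}[Recovery sequence]\label{prop:rec}
Let the crack $K$ be cut by the cracks $(K_n)_n$, and let $v\in\cS(t)$. There exist $z_n\in\cS_{\eps_n}(t)$ with
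\[
\lim_n\cW_n(z_n)=\cW(v),\qquad\limsup_n\Hd(J_{z_n}\setminus K_n)\le\Hd(J_v\setminus K).
\]
\end{proposition}

\begin{proof}
By a diagonal argument it is enough to achieve both properties up to an arbitrarily small error. Apply Lemma \ref{lem:dens} to $v-h(t)$ with parameter $\eta$. For $I\subset\{0,\dots,N\}$ put
\[
P_I:=\{x\in\Omega':\ x\in D_j\Leftrightarrow j\in I\},\qquad v_I:=\sum\nolimits_{j\in I}\phi_j .
\]
Then $P_\emptyset=\Omega'\setminus\Omega$, $v_\emptyset=0$, and $\tilde v=v_I$ on $P_I\setminus Z$. Apply Lemma \ref{lem:transfer} to this partition, with $S:=K\cap\bigcup_I\partial^*P_I$ and a parameter $\eta'\le\eta$. We obtain $(P_I^n)_I$ and $N_n$. Let $\Phi_I^n$ be the flow of $v_I$ at time $\eps_n$, and define
\[
z_n:=\begin{cases}\psi_{\eps_n}(t)\circ\Phi_I^n&\text{on }P_I^n\setminus(Z\cup G),\\ \psi_{\eps_n}(t)&\text{on }\Omega'\cap(Z\cup G).\end{cases}
\]
Clearly $z_n\in\cS_{\eps_n}(t)$.

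\emph{Step 1: Elastic energy.} For large $n$, the trajectories that start outside $Z$ stay in the region where $\nabla v_I\in\fg$. Hence $\nabla z_n\in\mathbb G$ a.e. On $P^n_I\setminus(Z\cup G)$ we have, uniformly,
\[
\nabla z_n=\Id+\eps_n\big(\nabla h(t)+\nabla v_I\big)+o(\eps_n).
\]
On $\Omega'\cap(Z\cup G)$ the same holds without $\nabla v_I$. By \eqref{eq:taylor},
\[
\limsup\nolimits_n|\cW_n(z_n)-\cW(h(t)+\tilde v)|\le C'\eta',
\]
where $C'$ depends on the fields $\phi_j$ but not on $\eta'$. We choose $\eta'$ with $C'\eta'\le\eta$, and recall that $\|e(h(t)+\tilde v)-e(v)\|_{L^2}\le\eta$.

\emph{Step 2: Jump set.} Let $F_n:=G\setminus P_\emptyset^n$. Neither $K_n$ nor the interfaces of $(P_I)_I$ meet $G$, so $\partial^*F_n\cap G\subset N_n$. By \eqref{eq:trace}, $\Hd(\partial^*F_n)\le C\eta$.

Outside $K_n\cup N_n\cup\partial^*F_n\cup\partial Z$, the map $z_n$ can only jump at points $x\notin Z\cup K$ that lie in some $\partial^*P_I\cap\partial^*P_{I'}$ and satisfy $\Phi_I^n(x)\ne\Phi_{I'}^n(x)$. Such a point belongs to $\partial D_j$ for all $j\in I\triangle I'$. If $x\notin\Sigma$, then $v_I=v_{I'}$ near $x$, and so $\Phi_I^n(x)=\Phi^n_{I'}(x)$ for large $n$. By dominated convergence,
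\[
\limsup\nolimits_n\Hd(J_{z_n}\setminus K_n)\le\Hd(\Sigma\setminus K)+C\eta\le\Hd(J_v\setminus K)+C\eta .\qedhere
\]
\end{proof}

\subsection{Passage to the linearized evolution}

We first consider a fixed time. It is important that no subsequence is extracted in the next statement.

\begin{proposition}[Stable states]\label{prop:stable}
Let $K_n\to K$ be cracks, and let $\delta_n\to0$. Let $y_n\in\cS_{\eps_n}(t)$ satisfy $J_{y_n}\subset K_n$ and
\[
\cW_n(y_n)\le\cW_n(z)+\Hd(J_z\setminus K_n)+\delta_n\qquad\text{for all }z\in\cS_{\eps_n}(t).
\]
Then there is a unique $u\in\cS(t)$ with $J_u\subset K$, $u=0$ outside $\Omega_K$, and
\begin{equation}\label{eq:stable}
\cW(u)\le\cW(v)+\Hd(J_v\setminus K)\qquad\text{for all }v\in\cS(t).
\end{equation}
The convergences {\rm(i)--(iii)} of Theorem \ref{th:main} hold for $y_n$, $u$ and $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: Uniqueness.} By strict convexity, the difference $w$ of two such functions satisfies $e(w)=0$. Let $K'\subset K$ be compact, and apply Theorem \ref{th:cc} to $(kw)_{k\in\mathbb N}$ in $\Omega'$ and in $\Omega'\setminus K'$. We find that $E:=\{w\neq0\}\subset\Omega$ has finite perimeter, with
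\[
\Hd\big((\partial^*E\cap\Omega')\setminus K'\big)\le\Hd(K\setminus K').
\]
As $K'$ is arbitrary, $\partial^*E\cap\Omega'\subset K$. So $E$ is disjoint from $\Omega_K$, and $w=0$. It now suffices to prove that every subsequence has a further subsequence along which the assertions hold.

\emph{Step 2: Stability and energy.} The choice $z=\psi_{\eps_n}(t)$ shows that $\cW_n(y_n)\le C$. Let $\tilde u$ and $E_\infty$ be given by Proposition \ref{prop:comp}. For $v\in\cS(t)$ we take as competitors the maps of Proposition \ref{prop:rec} and obtain
\[
\cW(\tilde u)\le\liminf\nolimits_n\cW_n(y_n)\le\limsup\nolimits_n\cW_n(y_n)\le\cW(v)+\Hd(J_v\setminus K).
\]
Let $u:=\tilde u\chi_{\Omega_K}\in\cS(t)$. We have $J_u\subset K$ and $\cW(u)\le\cW(\tilde u)$. Taking $v=u$, we get $e(u)=e(\tilde u)$ and $\cW_n(y_n)\to\cW(u)$. Thus \eqref{eq:stable} holds. Since $E_\infty$ is disjoint from $\Omega_K$ by Proposition \ref{prop:comp}(iii), also (i) holds.

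\emph{Step 3: Strain.} By the convergence of the energies, \eqref{eq:split}, and Proposition \ref{prop:comp}(ii),
\begin{equation}\label{eq:strong}
H_n\to e(u)\text{ strongly in }L^2(\Omega'),\qquad\eps_n^{-2}\int_{\Omega'\setminus O_n}W(\nabla y_n)\to0 .
\end{equation}
On $O_n$ the expression in (ii) equals $H_n+O(\eps_n^{1/2}|H_n|)$. Outside $O_n$ its norm is at most $f_n/\eps_n$. So (ii) follows from \eqref{eq:strong} and \eqref{eq:fp}.

\emph{Step 4: Power.} By \eqref{eq:tau} and \eqref{eq:strong}, the contribution of $\Omega'\setminus O_n$ to $\cP_{\eps_n}(t,y_n)$ tends to zero. On $O_n$, \eqref{eq:taylor} gives
\[
\eps_n^{-1}\tau(\nabla y_n)=R_n\big(\mathbb CH_n+o(1)|H_n|\big)R_n^T.
\]
On $E_\infty$ we have $H_n\to0$ in $L^2$. On $\Omega'\setminus E_\infty$ we have $R_n\chi_{O_n}\to\Id$ and $\nabla X_{\eps_n}(t,y_n)\to\nabla\dot h(t)$, boundedly and in measure. Hence $\cP_{\eps_n}(t,y_n)\to\cP(t,u)$.
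\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We write $\cE_n(t):=\cE_{\eps_n}(y_n(t),\Gamma_n(t))$.

\emph{Step 1: The limit evolution.} Taking $z=\psi_{\eps_n}(t)$ in (a) and (c) of Definition \ref{def:nl}, we see that $\cE_n(0)$ and $\cW_n(y_n(t))$ are uniformly bounded. By \eqref{eq:tau},
\begin{equation}\label{eq:power}
|\cP_\eps(t,y)|\le C(1+\cW_\eps(y)).
\end{equation}
So the powers are uniformly bounded, and by (d) the same is true for $\Hd(\Gamma_n(T))$.

Lemma \ref{lem:cut} gives a subsequence and nondecreasing cracks $\Gamma(t)\supset\Gamma_0$ with $\Gamma_n(t)\to\Gamma(t)$ for every $t$. Along this subsequence, Proposition \ref{prop:stable} gives for every $t$ a stable displacement $u(t)$ and the convergences (i)--(iii). Put $\cE(t):=\cE(u(t),\Gamma(t))$ and $\cP(t):=\cP(t,u(t))$. The function $\cP$ is bounded, and it is measurable as a pointwise limit. By Lemma \ref{lem:cut}(b), $\cE(t)\le\liminf_n\cE_n(t)$.

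\emph{Step 2: The initial condition.} Apply Proposition \ref{prop:rec} with $K_n=K=\Gamma_0$. For every $v\in\cS(0)$, condition (a) yields
\[
\cE(0)\le\liminf\nolimits_n\cE_n(0)\le\limsup\nolimits_n\cE_n(0)\le\cE(v,\Gamma_0\cup J_v).
\]
This is the initial condition for the limit. The choice $v=u(0)$ gives $\cE_n(0)\to\cE(0)$.

\emph{Step 3: The energy balance.} By (d) and dominated convergence,
\begin{equation}\label{eq:upper}
\cE(t)\le\liminf\nolimits_n\cE_n(t)\le\limsup\nolimits_n\cE_n(t)\le\cE(0)+\int_0^t\cP(s)\,ds .
\end{equation}
For $s<t$ we test the stability at time $s$ with $u(t)-h(t)+h(s)\in\cS(s)$. This gives
\[
\cE(t)-\cE(s)\ge\int_{\Omega'}\mathbb Ce(u(t)):e(h(t)-h(s))-C(t-s)^2 .
\]
Hence $t\mapsto\cE(t)+Ct$ is nondecreasing for a suitable $C$, and $\cE'\ge\cP$ a.e. It follows that $\cE(t)-\cE(0)\ge\int_0^t\cP$.

So equality holds throughout \eqref{eq:upper}, and $(u,\Gamma)$ is a Griffith evolution. Together with (iii), this also gives $\Hd(\Gamma_n(t))\to\Hd(\Gamma(t))$. In view of Lemma \ref{lem:cut}(b), we obtain (iv).
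\end{proof}

\subsection{The incremental scheme and uniform linearization}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
For $y\in\cS_\eps(s)$ with finite energy let $T_s^ty:=\psi_\eps(t)\circ\psi_\eps(s)^{-1}\circ y$. This map belongs to $\cS_\eps(t)$ and has the same jump set as $y$. For a.e.\ $x$, the matrix $F(t):=\nabla(T_s^ty)(x)$ solves $\dot F=\eps\nabla X_\eps(t,T_s^ty(x))F$. Hence $\frac d{dt}W(F)=\eps\,\tau(F):\nabla X_\eps(t,T_s^ty(x))$. By \eqref{eq:W}(iv) and Gronwall's lemma, we may integrate over $x$. With \eqref{eq:power} we get
\begin{equation}\label{eq:transport}
\cW_\eps(T_s^ty)=\cW_\eps(y)+\int_s^t\cP_\eps(r,T_s^ry)\,dr,\qquad|\cW_\eps(T_s^ty)-\cW_\eps(y)|\le C|t-s|(1+\cW_\eps(y)).
\end{equation}

Conditions (a) and (b) are clear. For $z\in\cS_\eps(t_k)$ we have
\[
\Hd(J_z\setminus\Gamma^{k-1})\le\Hd(J_z\setminus\Gamma^k)+\Hd(J_{y^k}\setminus\Gamma^{k-1}).
\]
So (c) holds at $t_k$ with error $\rho_k$. In particular $\cW_\eps(y^k)\le C$, and then $\cW_\eps(y(t))\le C$ for all $t$. At an intermediate time $t$ it therefore suffices to consider competitors with $\cW_\eps(z)\le C$. Comparing $y^k$ with $T_t^{t_k}z$ and using \eqref{eq:transport}, we get (c) with error $\rho_k+C\Delta$.

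Finally, compare $y^k$ with $T_{t_{k-1}}^{t_k}y^{k-1}$. This gives
\[
\cE_\eps(y^k,\Gamma^k)\le\cE_\eps(y^{k-1},\Gamma^{k-1})+\int_{t_{k-1}}^{t_k}\cP_\eps(r,y(r))\,dr+\rho_k .
\]
Summing over $k$ and using \eqref{eq:transport} on the last interval, we obtain (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
Propositions \ref{prop:comp} and \ref{prop:rec} do not use \eqref{eq:W}(iv). Let $\eps_n,\eps_n'\to0$ and $\Hd(K_n)\le\Lambda$, and let $y_n$ attain $m_{\eps_n}(K_n)$ up to $1/n$. These values are bounded. So, along a subsequence, $K_n':=K_n\cup J_{y_n}\to K'$, and Proposition \ref{prop:comp} gives $u\in\cS(t)$ with $J_u\subset K'$ and $\cW(u)\le\liminf_n\cW_{\eps_n}(y_n)$.

Let $z_n$ be given by Proposition \ref{prop:rec} for $u$, $K_n'$ and $\eps_n'$. Then
\[
m_{\eps_n'}(K_n)\le\cW_{\eps_n'}(z_n)+\Hd(J_{z_n}\setminus K_n')+\Hd(J_{y_n}\setminus K_n)\le m_{\eps_n}(K_n)+o(1).
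\]
The three sequences $(\eps_n)_n$, $(\eps_n')_n$, $(K_n)_n$ were arbitrary. Hence $m_\eps$ is uniformly Cauchy on $\{\Hd(K)\le\Lambda\}$ as $\eps\to0$.

It remains to identify the limit for a fixed $K$. Proposition \ref{prop:rec} gives $\limsup_\eps m_\eps(K)\le m(K)$. Conversely, take $K_n=K$ above. By Lemma \ref{lem:cut}(a),(b) we have $K\subset K'$ and
\[
\Hd(J_u\setminus K)\le\Hd(K')-\Hd(K)\le\liminf\nolimits_n\Hd(J_{y_n}\setminus K).
\]
Therefore $m(K)\le\liminf_nm_{\eps_n}(K)$.
\end{proof}

\end{document}
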